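# Fock space resolutions of Virasoro modules with arbitrary central charge: existence and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, for every complex central charge, which highest weight modules of the Virasoro algebra, irreducible or not, have a Fock space resolution. Outside the blocks of the minimal models we solve the same problem for all modules in category $\mathcal O$. Within those blocks we classify the resolutions with one Fock space in each degree, and prove that an irreducible module has exactly four resolutions up to contractible summands.

## 1. Introduction

A free field description of a Virasoro module $V$ is a complex of Fock spaces and intertwiners whose only cohomology is $V$. Felder [1] found such complexes for the minimal models, and further examples appeared in [2]. Bouwknegt, McCarthy and Pilch [3] treated the boundary and the exterior of the Kac table, and thereby all irreducible highest weight modules with $c\le1$. For other values of $c$ the Fock spaces are Verma modules or their duals [4,5,6], so an irreducible module is resolved by its Bernstein–Gelfand–Gelfand complex. Existence is therefore known for irreducible modules (see also [7], and [8,9] for later treatments of Fock spaces and screening operators).

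Two questions seem to have remained unanswered. The first is which *reducible* modules have a resolution. Such modules are basic in logarithmic conformal field theory, where the Kac modules are even defined as submodules of Fock spaces [10,11]. The second is whether the complexes of [1,3] are the only possible ones.

In this letter we allow direct sums of Fock spaces in each degree and arbitrary intertwiners between them. Our main results are the following.

* Theorem 6.2 decides, for every $c\in\mathbb C$ and every highest weight module, whether a resolution exists. Corollary 6.3 does the same for the Kac modules.
* Theorems 3.1 and 4.1 show that, outside the blocks of the minimal models (type $III_-$), every subquotient of a sum of Fock spaces has a resolution. They also describe these modules intrinsically.
* Theorem 7.1 embeds the type $III_-$ complexes of [3] in two-parameter families, which resolve indecomposable modules of every odd length. There are no other resolutions of that shape. Theorem 7.2 gives uniqueness for irreducible modules among all resolutions.

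Section 2 recalls the structure theorem of Feigin and Fuchs. Sections 3 and 4 treat the blocks not of type $III_-$. In Section 5 we study intertwiners of type $III_-$, in Section 6 we derive an obstruction to the existence of a resolution, and in Section 7 we use it to classify resolutions. Section 8 states what is left open.

## 2. Feigin–Fuchs modules and their diagrams

Fix $Q\in\mathbb C$ and $c=1-12Q^2$. The category $\mathcal O$ consists of the modules of central charge $c$ on which $L_0$ is diagonalizable, with finite-dimensional eigenspaces and spectrum in a finite union of sets $h+\mathbb Z_{\ge0}$. We write $V^*$ for the contragredient module, $\mathcal M(h)$ for the Verma module and $\mathcal L(h)$ for its irreducible quotient. "Factor" always means composition factor.

The Fock space $\mathcal F_\lambda$ is generated by oscillators $[a_m,a_n]=m\delta_{m+n,0}$ from a vacuum with $a_0=\lambda$, and
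$$L_n=\tfrac12\sum_m :a_ma_{n-m}:-\,(n+1)Qa_n .$$
The vacuum has weight $h=\frac12\lambda(\lambda-2Q)$, and $\mathcal F_\lambda^*\simeq\mathcal F_{2Q-\lambda}$. Put $Q=(\alpha_++\alpha_-)/\sqrt2$ with $\alpha_+\alpha_-=-1$. For integers $n,n'$, we denote by $\mathcal F_{n,n'}$ and $h_{n,n'}$ the Fock space and weight with
$$\lambda=\big((1-n)\alpha_++(1-n')\alpha_-\big)/\sqrt2 .$$

A *Fock sum* is a direct sum of Fock spaces, possibly infinite, that lies in $\mathcal O$. Its *rank* is the number of summands. A *Fock resolution* of $V$ is a complex $(C^i,d^i)_{i\in\mathbb Z}$ of Fock sums with $H^i(C)\simeq\delta_{i,0}V$. Modules and resolutions split according to the blocks of $\mathcal O$, so we always work within one block.

The *diagram* of a multiplicity-free module has its factors as vertices. There is an arrow $x\to y$ when the module has a nonsplit subquotient of length two with quotient $x$ and submodule $y$.

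**Theorem 2.1.** ([4,5]; see [8, Chs. 6 and 8] and the summary in [11, §2].) *The module $\mathcal M(h)$ is multiplicity free, and has a singular vector of weight $h'$ for each factor $\mathcal L(h')$. A Fock space with vacuum weight $h$ has the same factors as $\mathcal M(h)$. The blocks are as follows.*

* *Types $I$, $II$, $III_+$: either $\alpha_+^2\notin\mathbb Q_{>0}$, or the weights are not of the form $h_{n,n'}$. All modules in the block have finite length. One of $\mathcal F_\lambda$, $\mathcal F_{2Q-\lambda}$ is isomorphic to $\mathcal M(h)$, and the other to $\mathcal M(h)^*$.*

*In the remaining cases $\alpha_+=\sqrt{p'/p}$ with $p,p'$ coprime positive integers, and the weights are of the form $h_{n,n'}$. Each irreducible module has a depth $k\ge0$. The factors of a Verma module are its irreducible quotient and all irreducibles of greater depth in the block. The submodules of a Fock space correspond bijectively to the sets of factors closed under following arrows.*

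* *Type $III_-^{00}$ ($p\mid n$ and $p'\mid n'$): there is one irreducible $\mathcal L_k$ of each depth, and the Fock spaces are semisimple.*
* *Type $III_-^0$ (exactly one of $p\mid n$, $p'\mid n'$): there is one irreducible $\mathcal L_k$ of each depth. The two Fock spaces with lowest factor $\mathcal L_k$ have the diagram $\mathcal L_k\to\mathcal L_{k+1}\leftarrow\mathcal L_{k+2}\to\cdots$ and its reverse.*
* *Type $III_-$ ($p\nmid n$ and $p'\nmid n'$): the irreducibles are $\mathcal L_0$ and $\mathcal L_k^\pm$, $k\ge1$. The Fock spaces are $\mathcal F(\ell,\sigma,\tau)$, where $\ell\ge0$, $\sigma,\tau=\pm$, and $\sigma$ is omitted if $\ell=0$. Their factors lie in three layers:*
$$\begin{array}{lll}
\text{top:}&\mathcal L_k^{\tau},& k=\ell+1,\ell+3,\dots\\
\text{middle:}&\mathcal L_\ell^\sigma\ \text{ and }\ \mathcal L_k^+,\mathcal L_k^-,& k=\ell+2,\ell+4,\dots\\
\text{bottom:}&\mathcal L_k^{-\tau},& k=\ell+1,\ell+3,\dots
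\end{array}$$
*Two factors are joined by an arrow exactly when their depths differ by one, and the arrow points to the lower layer.*

We call $\ell$ the *depth* of $\mathcal F(\ell,\sigma,\tau)$ and $\mathcal L^\sigma_\ell$ its *vacuum factor*. Duality reverses $\tau$.

To recover the usual labels, put $h(x)=(x^2-(p-p')^2)/4pp'$ and consider the block of $h_{m,m'}$, with $0<m<p$ and $0<m'<p'$. Let $y_k=|mp'-m'p|$ for $k$ even, and $y_k=|pp'-mp'-m'p|$ for $k$ odd. Then $\mathcal L_0$ has weight $h(y_0)$ and $\mathcal L_k^\pm$ has weight $h(kpp'\pm y_k)$. The space $\mathcal F_{m+jp,m'}$ has depth $|j|$ in its block.

The diagram of a subquotient of one of these Fock spaces is the full subdiagram on its factors. If it is connected, the subquotient has only scalar endomorphisms. Indeed, the kernel and image of an endomorphism of a multiplicity-free module are complementary submodules, and we may apply this after subtracting an eigenvalue. A subquotient whose diagram is a line with alternating arrows will be called a *zigzag*.

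**Lemma 2.2.** *Let $S=\bigoplus S_{\mathcal L}\otimes\mathcal L$ and $T=\bigoplus T_{\mathcal L}\otimes\mathcal L$ be semisimple modules in a block of type $III_-^0$ or $III_-$. Extensions $0\to S\to V\to T\to0$ in $\mathcal O$ are classified by families of linear maps $T_{\mathcal L}\to S_{\mathcal L'}$, one for each ordered pair $\mathcal L,\mathcal L'$ of adjacent depths. In particular, zigzags with the same diagram are isomorphic.*

*Proof:* For $h'\ge h$, a nonsplit extension of $\mathcal L(h)$ by $\mathcal L(h')$ is a quotient of $\mathcal M(h)$, and
$$\mathrm{Ext}^1_{\mathcal O}(\mathcal L(h),\mathcal L(h'))=\mathrm{Hom}(\mathrm{rad}\,\mathcal M(h),\mathcal L(h')).$$
The radical is generated by the singular vectors of the next depth. Using duality, we find that $\mathrm{Ext}^1$ is one-dimensional for adjacent depths and zero otherwise (this is known, see [12]).

Each $L_0$-eigenspace meets only finitely many summands of $S$. Hence $S$ is also their product among $L_0$-diagonalizable modules, and $\mathrm{Ext}^1(T,S)$ is the product of the groups for the pairs of summands.

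For a zigzag, take $S$ to be the sum of the sinks. The maps are then nonzero scalars along a line, and rescaling the vertices makes them all equal to 1. $\square$

## 3. Resolutions for the modules of type $I$, $II$ and $III_+$

These types include all blocks with $c\notin(-\infty,1]$, and in particular those with $c\ge25$.

**Theorem 3.1.** *For $V$ in a block of type $I$, $II$ or $III_+$ the following are equivalent:*

*i) $V$ has a Fock resolution;*

*ii) $V$ is a subquotient of a Fock sum;*

*iii) $V$ has a submodule $U$ such that $V/U$ and $U^*$ are generated by singular vectors.*

We need one lemma, whose proof is given at the end of the section.

**Lemma 3.2.** *If a module in $\mathcal O$ is generated by singular vectors, so is each of its subquotients.*

*Proof of Theorem 3.1:* Clearly i) implies ii).

A Fock sum has the form $P\oplus J$, where $P$ and $J^*$ are sums of Verma modules. Suppose $V=A/B$ with $B\subset A\subset P\oplus J$, and let $U$ be the image of $A\cap J$ in $V$. Then $U^*$ is a subquotient of $J^*$ and $V/U$ is a subquotient of $P$. Lemma 3.2 gives iii).

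Assume iii). A module generated by singular vectors is a quotient of a finite sum of Verma modules. By Lemma 3.2 the same holds for the kernel. Iterating, we obtain a left resolution of any such module by sums of Verma modules, and these are Fock sums.

Choose a surjection $P\to V/U$ with kernel $K$, and an embedding $U\subset J$, where $P$ and $J^*$ are sums of Verma modules. Then $K$ has a left resolution $P^\bullet$ by Fock sums. Dually, $J/U$ has a right resolution $J^\bullet$.

We join the two as in the display of a Horrocks monad. Form the pushout $W=(V\oplus J)/U$, which fits into exact sequences
$$0\to V\to W\to J/U\to0,\qquad 0\to J\to W\to V/U\to0 .$$
Let $E$ be the pullback of $W$ and $P$ over $V/U$. Since $E/K\simeq W$, the sequence $K\hookrightarrow E\twoheadrightarrow J/U$ is a complex with cohomology $V$. Moreover, $E$ is an extension of $P$ by $J$.

This extension splits, because $\mathrm{Ext}^1_{\mathcal O}(\mathcal M(h),\mathcal M(h')^*)=0$. Indeed, a weight $h$ lift of the generator of $\mathcal M(h)$ is singular unless $h-h'\in\mathbb Z_{>0}$, and in that case the same argument applies to the dual extension. Thus $E\simeq P\oplus J$, and
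$$\cdots\to P^{-2}\to P^{-1}\to P\oplus J\to J^1\to J^2\to\cdots$$
is a Fock resolution of $V$. $\square$

*Proof of Lemma 3.2:* Let $s_h(V)$ be the dimension of the space of singular vectors of weight $h$ in $V$. These vectors generate a submodule in which $\mathcal L(h)$ has multiplicity $s_h(V)$, so $s_h(V)\le[V:\mathcal L(h)]$. For a submodule $U$,
$$s_h(V)\le s_h(U)+s_h(V/U)\le[U:\mathcal L(h)]+[V/U:\mathcal L(h)]=[V:\mathcal L(h)].$$
Hence the property that $s_h(V)=[V:\mathcal L(h)]$ for all $h$ passes to subquotients.

By Theorem 2.1, sums of Verma modules have this property, and therefore so does every module generated by singular vectors. Conversely, if $V$ has it, the submodule generated by all singular vectors has the same multiplicities as $V$, and so equals $V$. $\square$

## 4. Resolutions for the modules of type $III_-^0$ and $III_-^{00}$

The next theorem extends the existence statements of Theorems 5.2 and 6.1 of [3] to the largest possible class of modules. For $p=1$, the finite zigzags in its proof are familiar from [13,14].

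**Theorem 4.1.** *A module of type $III_-^{00}$ has a Fock resolution if and only if it is semisimple. A module of type $III_-^0$ has one if and only if it has a semisimple submodule with semisimple quotient. In both cases this is equivalent to being a subquotient of a Fock sum, and the resolution can be chosen in degrees $-1,0,1$.*

*Proof:* The stated conditions hold for Fock sums and pass to subquotients, so it remains to construct the resolutions.

In type $III_-^{00}$, the module $\mathcal L_k$ is the cokernel of the inclusion of Fock spaces $\bigoplus_{j>k}\mathcal L_j\subset\bigoplus_{j\ge k}\mathcal L_j$.

In type $III_-^0$, let $S\subset V$ and $T=V/S$ be semisimple. By Lemma 2.2, $V$ is described by two diagrams of finite-dimensional vector spaces,
$$T_0\to S_1\leftarrow T_2\to\cdots,\qquad S_0\leftarrow T_1\to S_2\leftarrow\cdots .$$
Every such diagram is a direct sum of interval diagrams, which have $\mathbb C$ and identity maps on an interval and zero elsewhere. This is Gabriel's theorem for a finite line, and is proved in [15] for an infinite one. Hence $V$ is a direct sum of zigzags $Z[k,l)$ with factors $\mathcal L_j$, $k\le j<l\le\infty$.

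For either orientation of the arrows, $Z[k,\infty)$ is a Fock space by Lemma 2.2. For finite $l$, according as $\mathcal L_l$ is a sink or a source of $Z[k,\infty)$, one of the sequences
$$0\to Z[l,\infty)\to Z[k,\infty)\to Z[k,l)\to0,$$
$$0\to Z[k,l)\to Z[k,\infty)\to Z[l,\infty)\to0$$
is exact. This resolves $Z[k,l)$.

In both types we take the direct sum of the resolutions of the summands. Since $V$ has finite multiplicities, each Fock space occurs finitely often, and the terms lie in $\mathcal O$. $\square$

## 5. The intertwiners of type $III_-$

We now fix a block of type $III_-$. For $k\ge1$ let $Z(k,\sigma,\sigma')$ denote the zigzag
$$\mathcal L_k^\sigma\to\mathcal L_{k+1}^{\sigma'}\leftarrow\mathcal L_{k+2}^\sigma\to\mathcal L_{k+3}^{\sigma'}\leftarrow\cdots .$$
If $F=\mathcal F(\ell,\sigma,\tau)$ with $\ell\ge1$, the middle factors of sign $\sigma$ and the bottom factors form a submodule $I(F)$. We have
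$$I(F)\simeq Z(\ell,\sigma,-\tau),\qquad F/I(F)\simeq Z(\ell+1,\tau,-\sigma).\tag{5.1}$$

The layers give every Fock sum a filtration $C_1\subset C_2\subset C$ with semisimple quotients. Here $C_1$ contains the bottom factors, and $C_2$ the bottom and middle ones. A homomorphism $f:C\to D$ of Fock sums is *lowering* if
$$f(C)\subset D_2,\qquad f(C_2)\subset D_1,\qquad f(C_1)=0 .$$
A complex is *minimal* if all its differentials are lowering.

The following lemma is proved at the end of the section.

**Lemma 5.1.** *Let $f:F\to G$ be a nonzero homomorphism between Fock spaces of depths $\ell$ and $\ell'$.*

*i) Either $F=G$ and $f$ is a scalar, or $f$ is lowering.*

*ii) If $\ell'-\ell$ is odd and positive, then the image of $f$ is $I(G)$, the vacuum factor of $G$ is a top factor of $F$, and $f$ is unique up to a scalar.*

**Theorem 5.2.** *Every complex of Fock sums is isomorphic to the direct sum of a minimal complex and a contractible one.*

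*Proof:* Write each Fock sum as $\bigoplus_F U_F\otimes F$, with $U_F$ finite-dimensional. By Lemma 5.1.i), a homomorphism $g$ is uniquely the sum of a lowering map and a map $\bar g$ given by linear maps between the spaces $U_F$. Lowering maps form an ideal whose cube is zero. Hence $g\mapsto\bar g$ respects composition, and $g$ is invertible whenever $\bar g$ is.

In particular $(U_F^\bullet,\bar d)$ is a complex of vector spaces. Split it as $U^i_F=B^i_F\oplus H^i_F\oplus A^i_F$, where $\bar d$ maps $A_F^i$ isomorphically onto $B_F^{i+1}$ and kills the other two summands. Put $A^i=\bigoplus A^i_F\otimes F$ and $H^i=\bigoplus H^i_F\otimes F$. The map
$$(d,\mathrm{incl},\mathrm{incl}):A^{i-1}\oplus A^i\oplus H^i\to C^i$$
is an isomorphism, because its barred part is.

Thus $K^i=dA^{i-1}\oplus A^i$ is a contractible subcomplex, and a direct summand in each degree. The quotient has terms $H^i$ and is minimal. If $s$ is a contraction of $K$ and $\pi$ a degreewise projection onto $K$, then $ds\pi+s\pi d$ is a projection of complexes onto $K$. So $K$ splits off. $\square$

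*Proof of Lemma 5.1:* Let $\Sigma$ be the set of factors of the image of $f$. The image is a quotient of $F$ and a submodule of $G$. Therefore:

(a) $\Sigma$ is closed under taking predecessors in $F$;

(b) $\Sigma$ is closed under taking successors in $G$;

(c) the arrows between elements of $\Sigma$ are the same in $F$ and $G$.

Suppose first that $\ell-\ell'$ is even. A common factor is then middle in $F$ exactly when it is middle in $G$. If $\Sigma$ has no middle factor, (a) and (b) force all its elements to be top in $F$ and bottom in $G$, so $f$ is lowering.

If $\Sigma$ has a middle factor of depth $k$, it contains the top factor of $F$ of depth $k+1$. By (c) this is also top in $G$, so $F$ and $G$ have the same $\tau$. If $k>\ell$, then $\Sigma$ also contains the top factor of depth $k-1$, and by (b) a middle factor of depth $k-2$. Repeating this step, we find that $\Sigma$ contains the vacuum factor of $F$. Dually, it contains that of $G$.

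Each vacuum factor is thus a factor of the other Fock space, so they coincide and $F=G$. Since the diagram is connected, $f$ is a scalar.

Now let $\ell-\ell'$ be odd. Each element of $\Sigma$ is middle in exactly one of $F$ and $G$. Hence $\Sigma$ contains no path $x\to y\to z$, for $y$ would be middle in both. By (a) and (b), it then contains no bottom factor of $F$ and no top factor of $G$. So each element of $\Sigma$ is either top in $F$ and middle in $G$, or middle in $F$ and bottom in $G$. This proves i).

Assume in addition that $\ell'>\ell$. By (a), $\Sigma$ contains a top factor $\mathcal L_k^\tau$ of $F$. Applying (b) and then (a), we obtain the bottom factor of $G$ of depth $k+1$ and then $\mathcal L^\tau_{k+2}$. If $k>\ell'$, we likewise obtain the bottom factor of $G$ of depth $k-1$ and then $\mathcal L^\tau_{k-2}$.

Thus $\Sigma$ consists of $\mathcal L^\tau_{\ell'},\mathcal L^\tau_{\ell'+2},\dots$ and the bottom factors of $G$. These are the factors of $I(G)$. Two nonzero maps therefore have the same kernel and image. They differ by an automorphism of $I(G)$, which is a scalar. $\square$

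## 6. The obstruction for modules of type $III_-$

Write $|X|_k$ for the number of factors of depth $k$ in a module $X$. Let $C$ be a minimal resolution of $V$. Denote by $n^i(k)$ the number of Fock spaces in $C^i$ whose depth is one of $k,k-2,k-4,\dots$; it is zero for $k<0$. Then $u(k)=n^0(k)-n^0(k-2)$ counts the Fock spaces of depth $k$ in $C^0$.

The cocycles in $C^0_1$ and $C^0_2$ define a filtration $V_1\subset V_2\subset V$ with semisimple quotients.

**Theorem 6.1.** *For all $k$ and all $i\ge1$,*
$$n^{i}(k)\le n^{i-1}(k-1),\qquad n^{-i}(k)\le n^{-i+1}(k-1),\tag{6.1}$$
$$|V_2/V_1|_k\ \ge\ u(k)+|V/V_2|_{k-1}+|V_1|_{k-1}.\tag{6.2}$$
*In particular, the rank of $C^0$ is at most the length of $V$, and the ranks do not increase as one moves away from degree zero.*

*Proof:* We use the linear part of the complex, a device from the theory of minimal free resolutions (cf. [16]). Let $T^i,N^i,S^i$ be the top, middle and bottom quotients of $C^i$. By Theorem 2.1,
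$$|T^i|_k=|S^i|_k=n^i(k-1),\qquad |N^i|_k=n^i(k)+n^i(k-2).$$
Since $d$ is lowering, it induces three-term complexes
$$T^{i-1}\xrightarrow{\ \varphi_i\ }N^i\xrightarrow{\ \psi_i\ }S^{i+1}.$$

An element of $C^i_2$ represents an element of $\ker\psi_i$ exactly when it is a cocycle, and all coboundaries lie in $C^i_2$. Hence $\ker\psi_i/\mathrm{im}\,\varphi_i$ is zero for $i\ne0$, and is $V_2/V_1$ for $i=0$. Put
$$e^i(k)=|\ker\varphi_i|_k+|\mathrm{coker}\,\psi_i|_k\ge0 .$$
Taking Euler characteristics at depth $k$ gives
$$n^{i-1}(k-1)-n^i(k)-n^i(k-2)+n^{i+1}(k-1)=e^i(k)-\delta_{i,0}\,|V_2/V_1|_k .\tag{6.3}$$
Furthermore, $V/V_2$ embeds in $\ker\varphi_1$, and $V_1$ is a quotient of $\mathrm{coker}\,\psi_{-1}$. Therefore
$$|V/V_2|_k\le e^1(k),\qquad |V_1|_k\le e^{-1}(k).\tag{6.4}$$

For $i\ge1$ set $r^i(k)=n^{i-1}(k-1)-n^i(k)$. Equation (6.3) becomes $r^i(k)-r^{i+1}(k-1)=e^i(k)$. Since $r^i(k)=0$ for $k<0$, this telescopes to
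$$r^i(k)=\sum_{j\ge0}e^{i+j}(k-j)\ \ge\ e^i(k).\tag{6.5}$$
In the same way, $r^{-i}(k)=n^{-i+1}(k-1)-n^{-i}(k)$ satisfies $r^{-i}(k)\ge e^{-i}(k)$. This proves (6.1).

For $i=0$, equation (6.3) reads
$$|V_2/V_1|_k=u(k)+r^1(k-1)+r^{-1}(k-1)+e^0(k).$$
Combining it with $r^{\pm1}\ge e^{\pm1}$ and (6.4) gives (6.2).

Summing (6.2) over $k$ bounds the rank of $C^0$. The rank of $C^i$ is the limit of $n^i(k)+n^i(k-1)$ as $k\to\infty$, so the last assertion follows from (6.1). $\square$

We can now settle the existence problem for highest weight modules.

**Theorem 6.2.** *Let $V$ be a nonzero highest weight module with arbitrary $c,h\in\mathbb C$. Then $V$ has a Fock resolution if and only if one of the following holds:*

*i) $V$ is of type $I$, $II$ or $III_+$;*

*ii) $V$ is of type $III_-^0$ and has length at most two;*

*iii) $V$ is of type $III_-^{00}$ or $III_-$ and is irreducible.*

*Proof:* In types $I$, $II$ and $III_+$, apply Theorem 3.1 with $U=0$. In types $III_-^0$ and $III_-^{00}$ the submodules of $V$ form a chain, so the claim follows from Theorem 4.1. Irreducible modules of type $III_-$ are resolved in [1,3], and again in Theorem 7.1 below.

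It remains to show that a highest weight module $V$ of type $III_-$ with a resolution $C$ is irreducible. By Theorem 5.2 we may take $C$ minimal. Let $\ell$ be the least depth of a Fock space in $C^0$. Then $V$ has no factor of smaller depth, and by (6.2) $V_2/V_1$ has a factor of depth $\ell$. This factor must be the irreducible quotient $\mathcal L(h)$, which occurs only once in $V$.

The only semisimple quotients of $V$ are $0$ and $\mathcal L(h)$. It follows that $V_2=V$ and $V/V_1\simeq\mathcal L(h)$. The left side of (6.2) therefore vanishes for $k>\ell$. So $V_1$ has no factor of depth $\ge\ell$, and $V_1=0$. $\square$

For $r,s\ge1$, the *Kac module* $\mathcal K_{r,s}$ is the submodule of $\mathcal F_{r,s}$ generated by the vectors of weight less than $h_{r,s}+rs$ [10,11].

**Corollary 6.3.** *Let $\alpha_+=\sqrt{p'/p}$. Then $\mathcal K_{r,s}$ has a Fock resolution if and only if $p\mid r$ or $p'\mid s$.*

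*Proof:* If $p\mid r$ or $p'\mid s$, apply Theorem 4.1. Otherwise $V=\mathcal K_{r,s}$ is of type $III_-$. Its factors are those of $\mathcal F_{r,s}$ with weight below the bound, together with all factors reached from them by arrows. Recall that weights increase strictly with depth.

If $V$ contains no top factor of $\mathcal F_{r,s}$, it is generated by the vacuum and has length two. Theorem 6.2 then excludes a resolution.

Otherwise let $j$ be the greatest depth of a top factor in $V$. The deepest factor of $V$ is then the bottom factor of depth $j+2$, and it ends a path of two arrows in $V$. In any filtration $V_1\subset V_2\subset V$ with semisimple quotients, every arrow leads to a strictly lower layer. So this factor lies in $V_1$, which violates (6.2) for $k=j+3$. $\square$

In particular, at the central charge of a minimal model the universal vacuum module $\mathcal K_{1,1}$ has no Fock resolution, although it is a submodule of a Fock space.

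## 7. Generalizations and uniqueness of Felder's complex

For $G=\mathcal F(k,\sigma,\tau)$ with $k\ge1$, put $G^+=\mathcal F(k+1,\tau,\sigma)$. By (5.1) and Lemma 2.2, $G^+$ is the unique Fock space with $I(G^+)\simeq G/I(G)$. We obtain an exact sequence
$$0\to I(G)\to G\to G^+\to G^{++}\to\cdots .\tag{7.1}$$

Now take $F=\mathcal F(\ell,\sigma,\tau)$ with $\ell\ge0$, a sign $\rho$, and
$$a,b\in\{\ell+1,\ell+3,\dots\}\cup\{\infty\}.$$
The bottom factors of depth $\ge a$ and the middle factors $\mathcal L_k^\rho$ with $k>a$ form a submodule $A^\rho_a$ of $F$. The top factors of depth $\ge b$ and the middle factors $\mathcal L_k^{-\rho}$ with $k>b$ form a quotient $B^\rho_b$. The two have no factor in common, so we can define
$$V(F;\rho,a,b)=\ker(F\to B_b^\rho)/A_a^\rho .$$

For finite $b$ and $a$, Lemma 2.2 gives $B^\rho_b\simeq I(G)$ and $A_a^\rho\simeq I(H)^*$, where
$$G=\mathcal F(b,\tau,\rho),\qquad H=\mathcal F(a,-\tau,-\rho).$$
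Splicing (7.1) for $G$ and the dual of (7.1) for $H$ to $F$ yields a minimal complex
$$\cdots\to(H^{+})^*\to H^*\to F\to G\to G^+\to\cdots ,\tag{7.2}$$
with $F$ in degree zero. If $a=\infty$ we omit the left half, and if $b=\infty$ the right half.

**Theorem 7.1.** *i) The module $V(F;\rho,a,b)$ is indecomposable of length $a+b-2\ell-1$, and (7.2) is a resolution of it.*

*ii) Every minimal resolution with a single Fock space in degree zero is isomorphic to a complex (7.2).*

*Consequently, a nonzero module of type $III_-$ has a resolution with at most one Fock space in each degree if and only if it is one of the $V(F;\rho,a,b)$.*

*Proof:* The complex (7.2) is a resolution by construction. The factors of its cohomology are the vacuum factor, one factor at each depth $\ell+1,\dots,a-1$, and one more at each depth $\ell+1,\dots,b-1$. Factors of adjacent depths are joined by arrows, so the diagram is connected. This proves i).

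Let $C$ be a minimal resolution with $C^0=F$. By Theorem 6.1, each $C^i$ is a single Fock space or zero, and if $C^1=0$ the whole right half vanishes.

Suppose $C^i\neq0$ for some $i\ge1$. By (6.1), its depth exceeds that of $C^{i-1}$ by an odd number. Also $d^{i-1}\ne0$, since the bottom layer of $C^i$ consists of cocycles. Lemma 5.1.ii) and exactness give
$$\ker d^i=\mathrm{im}\,d^{i-1}=I(C^i).$$
Hence $C^{i+1}\ne0$, and the same argument gives $I(C^{i+1})\simeq C^i/I(C^i)$. That is, $C^{i+1}=(C^i)^+$.

By Lemma 5.1.ii) again, $C^1=\mathcal F(b,\tau,\rho)$ for some $b$ and $\rho$, and the image of $d^0$ is the quotient $B_b^\rho$ of $F$. So the right half of $C$ is as in (7.2). By duality so is the left half, with $\mathrm{im}\,d^{-1}=A_a^{\rho'}$ for some $a$ and $\rho'$.

If $a$ and $b$ are both finite, then $d^0d^{-1}=0$ forces $\rho'=\rho$, since otherwise $A_a^{\rho'}$ and $B_b^\rho$ would share factors. If one of them is infinite, the corresponding sign is immaterial. Finally, each differential is unique up to a scalar by Lemma 5.1.ii) and its dual, and the scalars are removed by rescaling the terms. This proves ii), and the last assertion follows from Theorem 5.2. $\square$

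The uniqueness in Lemma 5.1.ii) identifies the differentials with screening operators. Tsuchiya and Kanie [5] (see [3, Theorem 3.1]) construct a nonzero intertwiner $Q^{(+)}_r:\mathcal F_{n,n'}\to\mathcal F_{n-2r,n'}$ for every $r>0$ with $r\equiv n \bmod p$. Take $F=\mathcal F_{m+jp,m'}$, and let $\rho$ be the sign of its middle factors of weights $h_{m-(|j|+2i)p,m'}$, $i\ge1$. For finite $a,b$, comparing weights shows that the central part of (7.2) is
$$\mathcal F_{-m+(a+1)p,\,m'}\xrightarrow{\ Q^{(+)}_{p-m+(a-j-1)p/2}\ }\mathcal F_{m+jp,\,m'}\xrightarrow{\ Q^{(+)}_{m+(b+j-1)p/2}\ }\mathcal F_{-m-(b-1)p,\,m'} .$$
The opposite sign of $\rho$ corresponds to the other screening current. For $a=b=|j|+1$ we recover Theorem 7.1 of [3], and if also $j=0$, Felder's complex.

**Theorem 7.2.** *An irreducible module of type $III_-$ has exactly four minimal resolutions up to isomorphism, namely those of [1,3]. Every Fock resolution of it is the direct sum of one of these and a contractible complex.*

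*Proof:* By Theorem 5.2 it suffices to classify the minimal resolutions. By Theorem 6.1, such a resolution has rank one in degree zero, so it is of the form (7.2). Its cohomology has length one only for $a=b=\ell+1$, and is then the vacuum factor of $F$.

This fixes $\ell$ and $\sigma$, and leaves the signs $\tau$ and $\rho$ free. The four complexes are pairwise non-isomorphic, since $C^0$ determines $\tau$ and $C^1$ determines $\rho$. $\square$

## 8. Concluding remarks

A module with a Fock resolution must be a subquotient of a Fock sum. We have shown that this condition is sufficient in every block except those of type $III_-$, and that it is insufficient in each block of that type.

One case remains open. For a general module of type $III_-$ that would need several Fock spaces in degree zero, we have the necessary conditions of Theorem 6.1, but not a complete criterion.

The arguments of Sections 5–7 use only the diagrams of Theorem 2.1 and the extension groups of Lemma 2.2. No contour integral has to be evaluated. It would be interesting to apply them to the $N=1$ superconformal algebras and to the Wakimoto modules of $\widehat{sl}_2$, whose diagrams are similar.
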